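\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Minimal Intersections of Torus Fibers and Real Lagrangians in Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract }
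We study the least number of transverse intersection points between a torus fiber and a Hamiltonian image of the real Lagrangian in a compact toric manifold. We extend the combinatorial Floer complex of Alston and Amorim to all such manifolds and enlarge it by one term for each lattice vector. We then construct Hamiltonian isotopies that remove intersection points. The resulting bounds give the exact minimum for every fiber of every toric manifold of complex dimension at most three. In all dimensions they decide whether the standard position is minimal. Finally, we use Chern classes to show that the rank bound can fail to be sharp in every complex dimension from four on, and that the defect is unbounded even for monotone fibers.

\section{Introduction}

A compact toric manifold $X_P$ of complex dimension $n$ contains two natural kinds of Lagrangian submanifolds: the torus fibers $L_c$ over interior points $c$ of the moment polytope $P$, and the real Lagrangian $R$. The Floer theory of the fibers was developed by Cho and Oh \cite{chooh} and by Fukaya, Oh, Ohta and Ono \cite{fooo}. Each fiber meets $R$ transversely in $2^n$ points, indexed by $G=\Z^n/2\Z^n$. One would like to know how many of these points are essential, that is, to compute
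$$N(c)=\min\big\{\,\sharp(\phi(R)\cap L_c)\ \big|\ \phi \text{ Hamiltonian},\ \phi(R)\pitchfork L_c\,\big\}.$$

Building on \cite{alston}, Alston and Amorim \cite[Theorem 4.3]{aa} described the Floer complex of $(R,L_c)$ in characteristic two in terms of $P$. They assume that $X_P$ is Fano and that the potential vanishes at the chosen local system. For the purpose of bounding $N(c)$ from below, the second assumption can be avoided by passing to $X_P\times X_P$, an idea of Abreu and Macarini. Some exact values are known. Abreu and Macarini \cite{am} proved that $N=2^n$ for the monotone fiber of a centrally symmetric monotone polytope. For the Clifford torus in $\C P^n$, the bound $N\geq 2^{\lceil n/2\rceil}$ of \cite{alston,aa,am} was shown to be attained by Dimitroglou Rizell and Evans \cite{de}.

The aim of this article is to find out when a bound of this kind is the true minimum. No Fano hypothesis is made. Let $v_1,\ldots,v_m$ be the primitive inward normals of the facets of $P$, and put
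$$\psi(v)=\max_{u\in P}\,\langle c-u,v\rangle\quad(v\in\R^n),\qquad d(g)=\min_{v\in g}\psi(v)\quad(g\in G).$$
We think of $\psi$ as a length. For a normal $v_j$ it is the affine distance from $c$ to the $j$-th facet.

Let $\F$ be the algebraic closure of $\Z_2$ and $\Lambda$ the Novikov field over $\F$, with variable $T$ and valuation $\val$. A \emph{weight} is a finitely supported family $b=(b_v)_{v\in\Z^n\setminus0}$ in $\Lambda$ such that $\val b_v\geq\psi(v)$, with equality when $v$ is a normal. Write $f^v$ for the element of the group ring $\Lambda[G]$ given by the class of $v$. Multiplication by
$$\delta_b=\sum_v b_v\,(f^v+1)$$
has square zero, and we set
$$h(c)=\max_b\ \dim_\Lambda H(\Lambda[G],\delta_b).$$
After rescaling $T$, the complex of \cite{aa} for a local system $\rho$ is the case $b_{v_j}=\sqrt{\rho^{v_j}}\,T^{\psi(v_j)}$, all other $b_v$ being zero. The vanishing of the potential says that $\sum b_v=0$. By the K\"unneth formula, the bound obtained there from $X_P\times X_P$ is also at most $h(c)$.

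Call a class $g\in G$ \emph{rigid} if it has a unique shortest vector and this vector is a normal. For a rigid class $g$, call $A\subset G$ \emph{$g$-separated} if
$$d(g+a+a')>d(g)\quad\text{for all distinct }a,a'\in A.$$
Let $\kappa(c)$ be the largest size of a $g$-separated set, over all rigid $g$, with $\kappa(c)=0$ if no class is rigid.

\begin{theorem}\label{bounds}
For every compact toric manifold and every $c\in\inte P$,
$$h(c)\ \leq\ N(c)\ \leq\ 2^n-2\kappa(c).$$
\end{theorem}

In low dimensions, and at the top of the range in all dimensions, the two bounds meet.

\begin{theorem}\label{exact}
If $n\leq3$, or if $\kappa(c)\leq1$, then
$$N(c)=h(c)=2^n-2\kappa(c).$$
In particular, in every dimension, $N(c)=2^n$ if and only if no class is rigid, and $N(c)=2^n-2$ if and only if rigid classes exist and all of them maximize $d$.
\end{theorem}

One consequence is the converse of the theorem of Abreu and Macarini.

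\begin{corollary}\label{monotone}
Let $X_P$ be monotone with monotone fiber $L_c$. Then $N(c)=2^n$ if and only if $P$ is centrally symmetric about $c$.
\end{corollary}

Theorem \ref{exact} and the case of $\C P^n$ suggest that $N=h$ always. This is false, and $n\leq 3$ is exactly the range of dimensions in which it holds.

\begin{theorem}\label{gap}
\begin{enumerate}
\item For every $n\geq4$ there is a toric manifold of complex dimension $n$ with a fiber satisfying $N(c)\geq h(c)+4$. For $n=4$ there is one with $h(c)=8$ and $N(c)=12$.
\item For every $k\geq 1$ there is a monotone toric manifold whose monotone fiber satisfies $N(c)\geq h(c)+4k$.
\end{enumerate}
\end{theorem}

We do not obtain a general formula for $N(c)$ when $n\geq4$ and $\kappa(c)\geq2$.

Several ideas in the proofs come from earlier work. For the lower bound we lift to the vector space of which $X_P$ is a quotient, as in Woodward's quasimap theory \cite{woodward} and the reduction argument of \cite{am}. The terms of $\delta_b$ that do not come from facets are produced by redundant inequalities, a device due to Wilson and Woodward \cite{ww}. The complex of \cite{aa} was viewed as an ungraded matrix factorization by Amorim and Cho \cite{ac}. The last step of our isotopy takes place along a segment from a facet to $c$, in the spirit of McDuff's probes \cite{mcduff}, but it needs no condition on the direction or the length of the segment. For Theorem \ref{gap} we let the weight vary over an affine quadric, on which the cohomology groups form a non-trivial vector bundle. Minimal ranks of Floer complexes over rings that are not fields have been used before, for instance by Ono and Pajitnov \cite{op}.

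The article is arranged as follows. Section 2 fixes notation for toric manifolds. The lower bound of Theorem \ref{bounds} is proved in Section 3 and the upper bound in Section 4. Section 5 contains the proof of Theorem \ref{exact} and some examples. Theorem \ref{gap} is proved in Section 6.

\section{Compact Toric Manifolds}

Let $P\subset\R^n$ be the Delzant polytope given by
$$\ell_j(u)=\langle u,v_j\rangle-\lambda_j\geq0,\qquad j=1,\ldots,m.$$
We allow this list to be extended by \emph{redundant} affine functions $\ell_{m+1},\ldots,\ell_M$, which are strictly positive on $P$ and have gradients $v_{m+1},\ldots,v_M\in\Z^n$. Let $K$ be the kernel of the homomorphism $T^M\to T^n$ defined by $v_1,\ldots,v_M$. It is a connected torus, and it acts freely on
$$\cS=\big\{\,z\in\C^M\ \big|\ \text{for some }u\in P,\ |z_k|^2=2\ell_k(u)\text{ for all }k\,\big\},$$
which is a level set of its moment map. The symplectic quotient $\cS/K$ is $X_P$, and $R$ is the fixed locus of complex conjugation. The redundant functions change neither $X_P$ nor $R$, since $K$ can be used to make the extra coordinates real and positive.

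Over $\inte P$ we use coordinates $(u,\theta)\in\inte P\times\R^n/2\Z^n$, where $\pi\theta=\sum\arg(z_k)v_k$. In them
$$\omega=\pi\sum_a du_a\wedge d\theta_a,\qquad L_c=\{u=c\},$$
and $R$ is the union of the \emph{sheets} $\{\theta=\epsilon\}$, $\epsilon\in G$.

The preimage of $L_c$ in $\cS$ is the torus $\tilde L=\{|z_k|^2=2\ell_k(c)\}$. Put $\Gamma=K\cap\{\pm1\}^M$. Then $\{\pm1\}^M/\Gamma=G$, and changing the $k$-th sign acts on $G$ as addition of $v_k$.

\begin{lemma}\label{lift}
Let $\tilde\phi$ be the time-one map of a compactly supported $K$-invariant Hamiltonian on $\C^M$. It induces a Hamiltonian diffeomorphism $\phi$ of $X_P$, and every Hamiltonian diffeomorphism arises in this way. The set $\phi(R)\cap L_c$ is the quotient of $\tilde\phi(\R^M)\cap\tilde L$ by the free action of $\Gamma$. One intersection is transverse if and only if the other is.
\end{lemma}
\begin{proof}
An invariant Hamiltonian flow preserves $\cS$ and descends to $X_P$. Conversely, the pullback to $\cS$ of a Hamiltonian on $X_P$ has a compactly supported invariant extension. At a real point the tangent space of the $K$-orbit is imaginary, so $\R^M$ is transverse to $\cS$. The map $\R^M\cap\cS\to R$ is a covering with group $\Gamma$, hence so is $\tilde\phi(\R^M)\cap\cS\to\phi(R)$. This gives the statement about the intersections. It also shows that $T\tilde\phi(\R^M)\cap T\tilde L$ projects isomorphically onto $T\phi(R)\cap TL_c$.
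\end{proof}

\begin{corollary}\label{shrink}
Suppose $\phi(R)\pitchfork L_c$, and let $P'=\{\ell_j\geq\varepsilon,\ j=1,\ldots,m\}$. For small $\varepsilon>0$, some Hamiltonian image of the real Lagrangian of $X_{P'}$ meets the fiber over $c$ transversely in $\sharp(\phi(R)\cap L_c)$ points.
\end{corollary}
\begin{proof}
The polytope $P'$ has the same fan as $P$, hence the same group $K$. Keep $\tilde\phi$ fixed. A small change in the radii of $\tilde L$ preserves transversality and the number of intersection points. Now apply Lemma \ref{lift} to $P'$.
\end{proof}

The function $\psi$ is subadditive, positively homogeneous and positive away from $0$. Hence $d(\epsilon+\epsilon')$ is a metric on $G$. Every $v\in\Z^n$ is a combination $\sum k_jv_j$, with integers $k_j\geq0$, of the normals at some vertex, and then
\begin{equation}\label{psi}
\psi(v)=\sum k_j\ell_j(c).
\end{equation}
If $v$ is neither $0$ nor a normal, then $\sum k_j\geq2$.

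\begin{lemma}\label{strict}
Suppose $v'+v''$ is a positive multiple of a normal $v_i$ and $\psi(v'+v'')=\psi(v')+\psi(v'')$. Then $v'$ and $v''$ are non-negative multiples of $v_i$. Consequently, if $g$ is rigid and $g=g'+g''$ with $g',g''\neq0$, then $d(g')+d(g'')>d(g)$.
\end{lemma}
\begin{proof}
Every point $u$ of the $i$-th facet must maximize both $\langle c-u,v'\rangle$ and $\langle c-u,v''\rangle$, which gives the first claim. If the second failed, shortest vectors $v'\in g'$ and $v''\in g''$ would add up to the unique shortest vector $v_i$ of $g$, with $\psi(v')+\psi(v'')=\psi(v_i)$. By the first claim this contradicts the primitivity of $v_i$.
\end{proof}

\section{The Floer Complex of $(R,L_c)$}

By a \emph{complex} we mean a module with an endomorphism of square zero; there is no grading. Section 6 requires coefficients that are not a field, so let $\cR$ be any commutative $\Z_2$-algebra. Fix a subgroup of $\R$ containing the numbers $\ell_k(c)$. Let $\Lambda_\cR$ be the ring of series $\sum a_iT^{\nu_i}$ with $a_i\in\cR$ and with exponents $\nu_i\to\infty$ in this subgroup.

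\begin{proposition}\label{model}
For $k=1,\ldots,M$, let $b_k\in\Lambda_\cR$ have leading term $T^{\ell_k(c)}$ times a unit of $\cR$. If $\phi(R)\pitchfork L_c$, then
$$\Big(\Lambda_\cR[G],\ \sum_{k=1}^Mb_k(f^{v_k}+1)\Big)$$
is homotopy equivalent to a free complex of rank $\sharp(\phi(R)\cap L_c)$.
\end{proposition}

\begin{proof}
We carry out the classical construction of \cite{oh} for the pair $(\R^M,\tilde L)$ in $\C^M$, equivariantly under $\Gamma$. The points that need attention are transversality and the fact that $\tilde L$ need not be monotone.

\emph{Transversality.} Let $H$ be a compactly supported $\Gamma$-invariant Hamiltonian whose chords from $\R^M$ to $\tilde L$ are non-degenerate. The group $\Gamma$ acts freely on the chords, because it acts freely on $\tilde L$. Let $J_t$ be a family of $\Gamma$-invariant compatible almost complex structures, standard outside a large ball and standard everywhere for $t=1$. We consider Floer strips $w:\R\times[0,1]\to\C^M$ with $w(s,0)\in\R^M$ and $w(s,1)\in\tilde L$.

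For $\gamma\neq1$ in $\Gamma$ the strips $w$ and $\gamma w$ have different limits at $-\infty$, so neither is a translate of the other. We use the regular point lemmas of \cite[Section 4]{fhs} and \cite[Section 5c]{ks}. For non-stationary $w$ they give a dense open set of points $(s,t)$ at which $\partial_sw\neq0$ and
$$\gamma w(s',t)\neq w(s,t)\quad\text{for all }(\gamma,s')\in\Gamma\times[-\infty,\infty],\ (\gamma,s')\neq(1,s).$$
A perturbation of $J_t$ supported near such a point $w(s,t)$ can be extended invariantly without affecting the rest of the strip. The usual Sard--Smale argument therefore makes all strips regular for generic invariant $J_t$.

\emph{Compactness.} The maximum principle, together with reflection in $\R^M$, keeps all strips in a fixed ball. By exactness there are no sphere bubbles and no disc bubbles on $\R^M$. A disc bubble on $\tilde L$ is holomorphic for the standard structure, so its coordinates are multiples of Blaschke products \cite{chooh}. Thus it is regular and has Maslov index at least $2$. The discs of index $2$ form $M$ families, one for each coordinate, and in each family exactly one boundary passes through any given point of $\tilde L$, transversely.

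It follows that no bubbling occurs in index $1$. In index $2$ the only limit with a bubble is a stationary strip with one of these discs attached.

\emph{The complex.} The torus $T'=\tilde L/\{\pm1\}^M$ has fundamental group $\Z^M$, generated by the positive half turns of the coordinates. Take the image of $\tilde L\cap\R^M$ as base point. For each orbit $[x]$ of chords choose a path in $T'$ from the base point to the image of $x(1)$. The boundary of a strip $w$ on $\tilde L$ then closes up to a class $\beta(w)\in\Z^M$. By Stokes' theorem the energy of $w$ is $\pi\sum\beta_k(w)\ell_k(c)$ plus a constant depending only on its ends. Hence
$$\partial[x]=\sum_y\ \sum_{w}\ b_1^{\beta_1(w)}\cdots b_M^{\beta_M(w)}\,[y]$$
converges, where $w$ runs over the index $1$ strips from $x$ to $y$ modulo translation. This defines an endomorphism of the free module $C(H)$ on the orbits of chords. Counting the ends of the index $2$ moduli spaces, as in the addendum to \cite{oh}, gives $\partial^2=\sum b_k^2$. In characteristic two it follows that
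$$\delta=\partial+\sum b_k\quad\text{satisfies}\quad\delta^2=0.$$

\emph{Invariance.} Use invariant continuation data whose almost complex structure is standard along $t=1$. Near $t=1$ every solution lies in the locus where $\Gamma$ acts freely, so invariant perturbations of the $s$-dependent Hamiltonian achieve transversality. The moduli spaces needed for continuation maps and their homotopies have dimension at most $1$. A bubble lowers the expected dimension by at least $2$, so none occurs. The energy formula holds up to a bounded error, so the weighted counts converge. We get maps $\Phi,\Psi$ commuting with $\partial$ such that both composites have the form $1+\partial\Theta+\Theta\partial$. Since $\partial\Theta+\Theta\partial=\delta\Theta+\Theta\delta$, the homotopy type of $(C(H),\delta)$ is independent of $H$ and $J_t$.

\emph{Computation.} Take $H=0$ and the standard complex structure. As in \cite[Section 4]{aa}, each coordinate of a strip doubles to a Blaschke product, and the index is the sum of the degrees. The linearized operator is a sum of operators on line bundles, each of non-negative index, so it is surjective. From each of the $2^M$ intersection points there is exactly one index $1$ strip for each $k$. It is a half disc in the $k$-th coordinate, it changes the $k$-th sign, and it is counted with coefficient $b_k$. Thus $C(0)=\Lambda_\cR[G]$ and $\delta=\sum b_k(f^{v_k}+1)$. On the other hand, if $H$ generates a lift $\tilde\phi$ of $\phi$, then $C(H)$ has rank $\sharp(\phi(R)\cap L_c)$ by Lemma \ref{lift}.
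\end{proof}

\begin{theorem}\label{lower}
Let $b$ be a weight and suppose $\phi(R)\pitchfork L_c$. Then $(\Lambda[G],\delta_b)$ is homotopy equivalent to a complex of dimension $\sharp(\phi(R)\cap L_c)$. In particular $N(c)\geq h(c)$.
\end{theorem}
\begin{proof}
Pass to the polytope $P'$ of Corollary \ref{shrink}, with its length function $\psi'$, and put $b'=T^{-\varepsilon}b$. For a normal $v$ we have $\val b'_v=\psi'(v)$. For any other $v$ with $b_v\neq0$, formula (\ref{psi}) gives
$$\psi'(v)\leq\psi(v)-2\varepsilon<\val b'_v.$$
So $\langle u-c,v\rangle+\val b_v'$ is strictly positive on $P'$. Use these as the redundant functions and apply Proposition \ref{model}. Multiplying the differentials by $T^\varepsilon$ gives the result.
\end{proof}

For $g\neq0$ put $B_g=\sum_{v\in g}b_v$, so that $\delta_b=\sum_{g\neq0}B_g(f^g+1)$.

\begin{lemma}\label{which}
A family $(B_g)_{g\neq0}$ in $\Lambda$ comes from a weight if and only if $\val B_g\geq d(g)$ for all $g$, with equality when $g$ is rigid.
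\end{lemma}
\begin{proof}
Necessity is clear. For the converse, start with any weight and correct it class by class. If $g$ is rigid, or has a shortest vector that is not a normal, change the coefficient of that shortest vector. Otherwise two normals are shortest vectors of $g$. Since $\F$ is infinite, every element of valuation at least $d(g)$ is a sum of two elements of valuation exactly $d(g)$, so we can change these two coefficients.
\end{proof}

\section{Removing Intersection Points}

In this section we prove the upper bound in Theorem \ref{bounds}.

\begin{theorem}\label{upper}
Let $g$ be rigid and let $A\subset G$ be non-empty and $g$-separated. Then some Hamiltonian image of $R$ meets $L_c$ transversely in $2^n-2|A|$ points.
\end{theorem}

Let $v_i$ be the shortest vector of $g$, and rescale $\omega$ so that $\ell_i(c)=d(g)=1$. Since $d(0)=0$, the sets $A$ and $A'=A+g$ are disjoint. For $a\in A$ the points $a$ and $a+g$ are joined by a half disc through the $i$-th toric divisor. We will first move all the sheets at once so that these half discs become very thin, and then push $R$ across them. The next lemma decides how far each sheet moves.

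\begin{lemma}\label{eta}
There is a function $\eta:G\to[0,1]$, equal to $1$ on $A$ and $0$ on $A'$, with the following property. If $\epsilon\neq\epsilon'$ and $v\in\epsilon+\epsilon'$, then
$$\eta(\epsilon)-\eta(\epsilon')<\psi(v),$$
unless $\epsilon\in A$, $\epsilon'=\epsilon+g$ and $v=v_i$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the distances from $\epsilon$ to $A'$ and to $A$, and put $\eta(\epsilon)=p/(p+q)$. Let $p',q'$ be the same distances for $\epsilon'$. From $pq'-p'q=p(q'-q)+q(p-p')$ and the symmetric identity we get
$$|\eta(\epsilon)-\eta(\epsilon')|\leq\frac{d(\epsilon+\epsilon')}{\max(p+q,\ p'+q')}.$$
Suppose $\epsilon\notin A\cup A'$, and let $a\in A$ and $a'\in A'$ be nearest to $\epsilon$. If $a'\neq a+g$, then $p+q\geq d(a+a')>1$ because $A$ is separated. If $a'=a+g$, then $p+q>1$ by Lemma \ref{strict}. So the claim holds unless both $\epsilon$ and $\epsilon'$ lie in $A\cup A'$. There it is only in question for $\epsilon\in A$ and $\epsilon'\in A'$. In that case $\psi(v)>1$ apart from the stated exception, since $A$ is separated and $g$ is rigid.
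\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose a point $u_0$ in the relative interior of the $i$-th facet and put $\xi=c-u_0$, so that $\langle\xi,v_i\rangle=1$. Choose $\sigma>0$ so small that
\begin{equation}\label{slack}
(1+\sigma)\big(\eta(\epsilon)-\eta(\epsilon')\big)<\psi(v)
\end{equation}
in all the non-exceptional cases of Lemma \ref{eta}, and so that $(1+\sigma)(1-\ell_j(u_0)/\ell_j(c))\leq1$ for all $j\neq i$. Let $\Delta$ be the convex hull of $0$, $v_i$ and the vectors $(1+\sigma)v_j/\ell_j(c)$, $j\neq i$. Then
\begin{equation}\label{Delta}
\psi\leq1+\sigma\quad\text{and}\quad\langle\xi,\cdot\,\rangle\leq1\qquad\text{on }\Delta.
\end{equation}
Define
$$\rho_0=\min\Big(\ell_i,\ \min_{j\neq i}\,(1+\sigma)\frac{\ell_j}{\ell_j(c)}\Big).$$
The function $\ell_i$ is the strict minimum at $u_0$ and at $c$. So for some $r\in(0,1)$ it is the strict minimum on the tube
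$$\mathcal T=\{\,u_0+s\xi+x\mid 0\leq s\leq1+r,\ x\perp v_i,\ |x|\leq r\,\}.$$
This tube lies in $P$ and meets no other facet. We also take $r$ so small that the sets $\{\epsilon+\vartheta v_i+y\mid\vartheta\in\R/2\Z,\ y\perp\xi,\ |y|<r\}$ are disjoint tubular neighborhoods of the $2^{n-1}$ circles $\epsilon+\R v_i$ in $\R^n/2\Z^n$.

From now on $r$ is fixed, and $\alpha>0$ is a small parameter. Let $\rho$ be a sufficiently fine mollification of $(1-\alpha)\max(\rho_0-\alpha,0)$. It has compact support in $\inte P$, and $\nabla\rho\in(1-\alpha)\Delta$. On $\mathcal T$ it is a function $\rho_1(s)$ of $s=\ell_i$ alone, with
$$0\leq\rho_1'\leq1-\alpha,\qquad\rho_1'=0\text{ near }s=0,\qquad\rho_1'=1-\alpha\text{ for }s\geq2\alpha.$$

\emph{Step 1: moving the sheets.} For $t\in[0,1]$ let $R_t$ be obtained from $R$ by replacing each sheet by the graph
$$\theta=\epsilon+t\,\eta(\epsilon)\,\nabla\rho(u).$$
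Nothing changes near the toric divisors. We claim that $R_t$ is embedded. If the sheets $\epsilon\neq\epsilon'$ meet, with $\eta(\epsilon)\geq\eta(\epsilon')$ say, then
$$t\big(\eta(\epsilon)-\eta(\epsilon')\big)\nabla\rho(u)=v\qquad\text{for some }v\in\epsilon+\epsilon'.$$
By (\ref{Delta}), $\psi(v)\leq(1+\sigma)(\eta(\epsilon)-\eta(\epsilon'))$, so (\ref{slack}) forces $v=v_i$. But (\ref{Delta}) also gives $\langle\xi,v\rangle\leq1-\alpha$, a contradiction.

The Lagrangian isotopy $R_t$ is exact: its flux form is, up to a constant factor, the differential of the smooth function equal to $\eta(\epsilon)\rho$ on the sheet $\epsilon$. So it extends to a Hamiltonian isotopy of $X_P$. Each sheet of $R_1$ meets $L_c$ once, transversely.

\emph{Step 2: a chart around each pair.} For $a\in A$ introduce coordinates by
$$u=u_0+s\xi+x,\qquad\theta=a+\vartheta v_i+y,\qquad z=\sqrt{2s}\,e^{i\pi\vartheta},$$
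where $s<1+r$, $x\perp v_i$, $y\perp\xi$ and $|x|,|y|<r$. They extend smoothly over $z=0$. Indeed, they differ from the usual toric coordinates near the facet by multiplying $z$ by a phase linear in $y$ and translating $x$ by a constant multiple of $s$. We obtain disjoint charts, one for each $a\in A$, in which
$$\omega=\pi\big(ds\wedge d\vartheta+\langle dx\wedge dy\rangle\big).$$
Over $\mathcal T$ the sheet $\epsilon$ of $R_1$ has $\theta\in\epsilon+\R v_i$. So only the sheets $a$ and $a+g$ enter the chart, and there
$$L_c=\{s=1,\ x=0\},\qquad R_1=\{z\in\gamma,\ y=0\}.$$
Here $\gamma$ is the smooth arc through the origin formed by the two halves $\vartheta=\rho_1'(s)$ and $\vartheta=1$.

\emph{Step 3: cancellation.} On one side of $\gamma$ lies the thin region $\rho_1'(s)<\vartheta<1$. Its part with $s<1+r/2$ has area at most $4\pi\alpha$. Push $\gamma$ monotonically into this part until the arc lies in $\{s>1\}$. At the same time push a piece of the ray $\vartheta=1$ monotonically into the region
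$$1<\vartheta<2,\qquad1+r/2<s<1+r,$$
sweeping out area at the same rate. There is room for this once $4\pi\alpha<\pi r/2$. The areas on the two sides of the arc stay constant, so the isotopy is generated by a compactly supported Hamiltonian $H_t(z)$ on the disc. Along the moving arc $H_t$ is a primitive of the flux, and so is bounded by the sweeping rate. After cutting off near the arc we may assume
$$\int_0^1\max|H_t|\,dt\leq8\pi\alpha.$$

Let $\chi$ be a cutoff function, independent of $\alpha$, equal to $1$ on $[0,r/2]$ and supported in $[0,r)$. Apply the flow of $H_t(z)\chi(|x|)\chi(|y|)$ to $R_1$. As long as $|y|\leq r/2$, the coordinate $x$ is constant along a trajectory and $|\dot y|\leq C\max|H_t|$, with $C$ independent of $\alpha$. For small $\alpha$, trajectories starting at $y=0$ therefore never reach $|y|=r/2$. So $x$ is constant along all of them, and on $\{x=0\}$ the coordinate $z$ follows the flow of $H_t$. The image of $R_1$ is thus disjoint from $L_c$ in the chart.

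Doing this for every $a\in A$ removes $2|A|$ intersection points and leaves the other sheets untouched.
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove Theorem \ref{bounds}.

\section{Applications}

We begin with some algebra, valid over any coefficient ring of characteristic two. Let $e_1,\ldots,e_n$ be a basis of $G$, write $g=\sum g^ae_a$, and put $x_a=f^{e_a}+1$. Since $x_a^2=0$, the group ring is the exterior algebra on $x_1,\ldots,x_n$. Let $\fm$ be the ideal they generate. Expanding $f^g=\prod(1+x_a)^{g^a}$ gives
$$\delta=\sum_{g\neq0}B_g(f^g+1)\equiv\sum_aZ_ax_a+\sum_{a<b}\Omega_{ab}\,x_ax_b\pmod{\fm^3},$$
where
$$Z=\sum_gB_g\,g,\qquad\Omega_{ab}=\sum_gB_g\,g^ag^b.$$
When $Z=0$ the matrix $\Omega$ is alternating.

\begin{lemma}\label{quadratic}
Over a field, $H(\delta)=0$ if $Z\neq0$. If $Z=0$ and $\Omega$ has rank $2s$, then $\dim H(\delta)\leq2^{n-s}$, with equality if $n-2s\leq2$.
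\end{lemma}
\begin{proof}
Use the spectral sequence of the filtration by powers of $\fm$. Multiplication by a non-zero linear form is acyclic, which gives the first claim. If $Z=0$, the first differential that can be non-zero is multiplication by $q=\sum_{a<b}\Omega_{ab}x_ax_b$. In a suitable basis of linear forms $q=y_1y_2+\cdots+y_{2s-1}y_{2s}$. The cohomology of $y_1y_2$ on $\bigwedge(y_1,y_2)$ is spanned by $y_1$ and $y_2$. By the K\"unneth formula $H(q)$ has dimension $2^{n-s}$ and lies in degrees $s,\ldots,n-s$. The later differentials raise the degree by at least $3$, so they vanish if $n-2s\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We have $\dim H(\delta)=2^n-2\rank\delta$. By Theorem \ref{bounds} it is enough to find $(B_g)$ as in Lemma \ref{which} with $\rank\delta\leq\kappa$.

If $\kappa=0$, take $B=0$. Next, if $g$ is rigid and $d(g')>d(g)$, then $\{0,g+g'\}$ is $g$-separated, and every separated pair arises from such a $g'$. So $\kappa=1$ exactly when rigid classes exist and all have $d(g)=D:=\max d$. In that case take $B_g=T^D$ for all $g\neq0$. Then $\delta=T^D\sum_{g\in G}f^g$, which has rank $1$. This proves the statements for general $n$, since $N\leq 2^n-4$ when $\kappa\geq2$.

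Now let $n\leq3$. We always have $\kappa\leq2^{n-1}$, and if equality holds then $h=N=0$ by Theorem \ref{bounds}. The value $\kappa=3$ does not occur: separated sets can be translated, and if $\{0,a,a'\}$ is separated then so is $\{0,a,a',a+a'\}$. This leaves $n=3$ and $\kappa=2$.

In that case every rigid $g$ lies in the span of the classes $g'\neq g$ with $d(g')\leq d(g)$. Otherwise a hyperplane containing these classes but not $g$ would be a $g$-separated set of size $4$. So for each rigid $g$ there is a set $I_g\subset G\setminus0$ that contains $g$, has sum zero, and on which $d\leq d(g)$. Put
$$B_{g'}=\sum_{g\text{ rigid},\ g'\in I_g}t_g\,T^{d(g)},\qquad t_g\in\F.$$
Then $Z=0$ and $\val B_{g'}\geq d(g')$. For rigid $g'$, the coefficient of $T^{d(g')}$ in $B_{g'}$ is a non-zero linear form in the $t_g$. A generic choice of the $t_g$ therefore satisfies Lemma \ref{which}. Since $\delta\in\fm^2$, its image lies in the span of $\delta$ and $x_1x_2x_3$, so $\rank\delta\leq2$.
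\end{proof}

For $n=3$ the answer reads
$$N(c)=\begin{cases}
8&\text{if no class is rigid,}\\
6&\text{if rigid classes exist and all of them maximize }d,\\
0&\text{if some rigid $g$ is not in the span of }\{g'\neq g\mid d(g')\leq d(g)\},\\
4&\text{otherwise.}
\end{cases}$$

\begin{proof}[Proof of Corollary \ref{monotone}]
Rescale so that $\ell_j(c)=1$ for all $j$. By (\ref{psi}) the normals have length $1$ and all other non-zero lattice vectors have length at least $2$. Suppose two distinct normals $v_i,v_j$ lie in the same class. Then $v=(v_i+v_j)/2$ is a lattice vector with $\psi(v)\leq1$. It cannot be a normal, by Lemma \ref{strict}, so $v=0$. Hence the rigid classes are exactly the classes of those normals whose negative is not a normal. Now apply Theorem \ref{exact}.
\end{proof}

\begin{example}
A monotone fiber cannot be displaced from $R$ \cite[Corollary 1.4]{aa}. For monotone toric surfaces we therefore get $N=4$ for $S^2\times S^2$ and for the three-point blow-up of $\C P^2$, and $N=2$ for the other three.

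Of the eighteen monotone toric threefolds, the two centrally symmetric ones have $N=8$ and the other sixteen have $N=4$. Indeed, $N=6$ would require a normal in each of the seven non-zero classes. By the classification \cite{batyrev}, the threefolds with at least seven facets are toric surface bundles over $\C P^1$, so their normals occupy at most five classes.
\end{example}

\begin{example}
The terms of $\delta_b$ that do not come from facets are needed in Theorem \ref{exact}. Let $P$ be the part of $[-1,1]^3$ where
$$|u_1+u_2+u_3|\leq5/2,\qquad u_1+u_2+2u_3\geq-13/4,$$
and let $c=0$. The normals other than $(1,1,2)$ come in opposite pairs of equal length. The normal $(1,1,2)$ has length $13/4$, while $\psi(1,1,0)\leq2$. So no class is rigid and $N=8$. For a weight supported on the normals, however, $B_{(1,1,0)}\neq0$ and $B_{(1,0,1)}=0$. Then $\delta_b$ is not $G$-invariant, so it has rank at least $2$, and $\dim H(\delta_b)\leq4$.
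\end{example}

\begin{example}\label{perm}
Let $\varphi$ be a function on the subsets of $\{1,\ldots,n+1\}$ that vanishes on the empty set and on the whole set, is positive otherwise, and satisfies
\begin{equation}\label{submod}
\varphi(I\cup i)+\varphi(I\cup j)>\varphi(I)+\varphi(I\cup\{i,j\})\qquad(i,j\notin I,\ i\neq j).
\end{equation}
Then the permutohedron
$$P_\varphi=\Big\{\,u\in\R^{n+1}\ \Big|\ \sum u_i=0,\ \ \sum_{i\in I}u_i+\varphi(I)\geq0\text{ for all }I\,\Big\}$$
is a Delzant polytope. It has one normal $v_I$ for each proper non-empty $I$, and $\psi(v_I)=\varphi(I)$ at $c=0$. Each non-zero class contains exactly two normals, $v_I$ and $v_{I^c}=-v_I$.

For $n=3$, let $\varphi$ be $4$ on sets of size $1$ or $3$, and $6$ on sets of size $2$, except that $\varphi(\{3,4\})=7$. The only rigid class is that of $v_{\{1,2\}}$, and it maximizes $d$. So $N=6$. In particular the minimum need not be a power of two.
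\end{example}

\section{Bounds Beyond the Rank of Floer Cohomology}

Proposition \ref{model} says more than that a rank is bounded: it provides a small free complex over a whole family of weights. We now construct families for which this is a stronger restriction.

Let
$$\cA=\F[\,p_{ab}\mid1\leq a<b\leq4\,]\big/\big(p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23},\ \ p_{12}+p_{34}+1\big).$$
Then $Q=\operatorname{Spec}\cA$ is the complement in the Grassmannian $Gr(2,4)$ of the smooth quadric threefold $\{p_{12}=p_{34}\}$. The cokernel $E$ of the alternating matrix $(p_{ab})$ is the restriction of the tautological quotient bundle.

The rational Chow groups of the quadric threefold are spanned by the powers of the hyperplane class. Those of $Gr(2,4)$ have one further basis element, the second Chern class of the quotient bundle. Both varieties are cellular. The localization sequence \cite[Chapter 1]{fulton} therefore gives
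$$CH^*(Q^k)_\Q=\Q[\zeta_1,\ldots,\zeta_k]/(\zeta_1^2,\ldots,\zeta_k^2),$$
where $\zeta_i$ is $c_2(E)$ on the $i$-th factor. On $Q$ itself, $\ch E=2-\zeta$.

We will work over the regular Noetherian domains
$$\Lambda_k=\cA^{\otimes k}((S))((T)).$$
For a regular Noetherian ring $\cR$ of finite dimension, base change $K_0(\cR)\to K_0(\cR((T)))$ is an isomorphism. To see this, note that $K_0(\cR)=K_0(\cR[[T]])$ by lifting of idempotents. In the exact sequence
$$K_0(\cR)\to K_0(\cR[[T]])\to K_0(\cR((T)))\to0$$
the first map, restriction of scalars, is zero, because a projective $\cR$-module $V$ is the cokernel of $T$ acting on $V[[T]]$.

So $K_0(\Lambda_k)=K_0(Q^k)$, and projective $\Lambda_k$-modules have Chern classes in $CH^*(Q^k)_\Q$. These classes vanish in degrees above the rank. Indeed, base change commutes with the operations $\gamma^j$, the element $\gamma^j([V]-\rank V)$ is zero for $j>\rank V$, and the degree $j$ part of its Chern character is $c_j(V)$; see \cite{fl}.

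\begin{proposition}\label{chern}
Let $\delta=\sum B_g(f^g+1)\in\Lambda_1[G]$ satisfy $Z=0$ and $\coker\Omega\cong E\otimes\Lambda_1$. Let $C$ be a direct sum of $l\geq 1$ copies of the complex $\Lambda_k[G^k]$, whose differential is the sum of the $k$ copies of $\delta$, one for each factor of $\cA^{\otimes k}$. Then every free complex homotopy equivalent to $C$ has rank at least
$$h_0+4k,\qquad\text{where }h_0=l\cdot2^{k(n/2+1)}.$$
\end{proposition}
\begin{proof}
We first find the class of $H(\delta)$. Write $E$ also for $E\otimes\Lambda_1$, and split the free module of linear forms as $V=U\oplus E$, where $U$ is the image of $\Omega$. Then $U$ has rank $n-2=2s$, and the quadratic part $q$ of $\delta$ is a non-degenerate element of $\bigwedge^2U$. Using local symplectic bases of $U$, the proof of Lemma \ref{quadratic} shows that
$$H\big(\textstyle\bigwedge V,q\big)=W\otimes\bigwedge E,$$
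where $W$ is projective of rank $2^s$ and lies in degree $s$. The later differentials vanish for degree reasons. So $H(\delta)$ is projective, with class $[W]\cdot[\bigwedge E]$.

The terms of $(\bigwedge V,q)$ of degree congruent to $s+1$ modulo $2$ form a bounded graded complex of free modules. Its only cohomology is $W\otimes E$. Taking Euler characteristics gives $[W][E]=2^{s+1}$. Hence $\ch W=2^s(1+\zeta/2)$, and
$$\ch H(\delta)=2^s(1+\zeta/2)(4-\zeta)=2^{n/2+1}(1+\zeta/4).$$

By Lemma \ref{quadratic}, $\delta$ has the same rank over every residue field. Over a domain this implies that its image is a direct summand. So the K\"unneth formula applies. It shows that $C$ has cohomology of dimension $h_0$ over every residue field of $\Lambda_k$, and that
$$\ch H(C)=h_0\prod_{i=1}^k(1+\zeta_i/4).$$

Now let $(C',\delta')$ be free of rank $r$ and homotopy equivalent to $C$. Then $\delta'$ has rank $(r-h_0)/2$ over every residue field. Its image $I$ is therefore projective of this rank, and $2[I]+[H(C)]=r$ in $K_0(\Lambda_k)$. Let $\sigma_j$ be the $j$-th elementary symmetric function of the $\zeta_i$. Then $\ch_{2j}I=-\frac{h_0}2\,4^{-j}\sigma_j$ for $j\geq1$, and the odd components of $\ch I$ vanish. Newton's formula gives the total Chern class
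$$c(I)=\exp\Big(\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\ch_jI\Big)=\exp\Big(\frac{h_0}2\sum_{j\geq1}(2j-1)!\,4^{-j}\sigma_j\Big).$$
The coefficient of $\zeta_1\cdots\zeta_k$ is positive, so $c_{2k}(I)\neq0$. Thus $(r-h_0)/2\geq2k$.
\end{proof}

Both parts of Theorem \ref{gap} rest on one configuration in $G_0=\Z_2^4$. Let $\Sigma$ consist of the six non-zero elements of the planes $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$, and fix $g_0\in\Sigma$. The indicator function of $\Sigma$ is $g^1+g^2+g^3+g^4+g^1g^2+g^3g^4$. Therefore
\begin{equation}\label{sigma}
Z=0\quad\Longrightarrow\quad\Omega_{12}+\Omega_{34}=\sum_{g\in\Sigma}B_g.
\end{equation}

\begin{lemma}\label{family}
There are elements $B^*_g\in\cA$, for $g\in G_0\setminus0$, such that $Z=0$, $\Omega=(p_{ab})$, $B^*_{g_0}=1$, and $B^*_g=0$ for the other $g\in\Sigma$.
\end{lemma}
\begin{proof}
Let $B^*_g$ be the coefficient of $f^g$ in $\sum_{a<b}p_{ab}x_ax_b+y$, where $y\in\fm^3$. The first two conditions hold for any $y$. The coefficient functions of elements of $\fm^3$ are exactly the affine functions on $G_0$. No two or four distinct elements of $\Sigma$ have sum zero, so the five points of $\Sigma\setminus g_0$ are affinely independent. Hence $y$ can be chosen so that $B^*$ vanishes on them. Then $B^*_{g_0}=1$ by (\ref{sigma}).
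\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(1)]
Take $n=4$ and $c=0$ in Example \ref{perm}. The classes of $v_{12},v_{13},v_{23}$ and of $v_{14},v_{15},v_{45}$ are the non-zero elements of two complementary planes. Identify them with $\Sigma$, and let $g_0$ be the class of $v_{12}$. Define
$$\varphi(I)=\begin{cases}
6&\text{if }|I|=1\text{ or }4,\\
9&\text{if }|I|=2\text{ or }3\text{ and the class of $v_I$ is not in }\Sigma,\\
10&\text{if }I=\{1,2\},\\
11&\text{for the other proper non-empty }I.
\end{cases}$$
Condition (\ref{submod}) holds because $6+6>11$ and $9+9>6+11$. Non-zero lattice vectors that are not normals have length at least $12$. So $g_0$ is rigid with $d(g_0)=10$, and $d=11$ on the rest of $\Sigma$. In particular $\kappa\geq2$, and $N\leq12$.

For any weight, $\sum_{g\in\Sigma}B_g$ has valuation $10$, so it is not zero. By (\ref{sigma}), either $Z\neq0$ or $\Omega\neq0$. Lemma \ref{quadratic} gives $h\leq8$.

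In each non-zero class $g$ pick a normal $v_I$ with $I\neq\{1,2\}$, and put
$$b_{v_I}=T^{\varphi(I)},\qquad b_{-v_I}=T^{\varphi(I)}+T^{10}B^*_g.$$
In every case the leading term of $b_{-v_I}$ is $T^{\varphi(I^c)}$, and $B_g=T^{10}B^*_g$. Specializing at a closed point of $Q$ gives a weight with $8$-dimensional cohomology, so $h=8$. Over $\Lambda_1$, Propositions \ref{model} and \ref{chern} with $k=l=1$ give $N\geq12$. Hence $N=12$.

For $n>4$, multiply by $n-4$ copies of the interval $[-1,1]$, so that $G=G_0\oplus G'$. Formula (\ref{sigma}) holds with $\Sigma+G'$ in place of $\Sigma$. Since $d(g+g')=d(g)+d(g')$, the sum in it again has valuation $10$ for every weight. So $h\leq2^{n-1}$. Give all the new normals the coefficient $T$. The resulting complex over $\Lambda_1$ is a sum of $l=2^{n-4}$ copies of the previous one, so $N\geq2^{n-1}+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(2)]
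We build the same configuration into a Fano projective bundle.

Write $g_0=g'+g''$ with $g',g''$ non-zero and outside $\Sigma$. Form a list $g_0,g_1,\ldots,g_{20}$ consisting of $g_0$, two copies of each of the nine non-zero elements outside $\Sigma$, and one more copy each of $g'$ and $g''$. Arrange that $g_1=g_2$. The list spans $G_0$ and has sum zero. So its space of relations
$$\mathbb K=\Big\{\,a\in\Z_2^{21}\ \Big|\ \sum a_jg_j=0\,\Big\}$$
has a basis $\mathbf 1,a_1,\ldots,a_{16}$, where $\mathbf 1=(1,\ldots,1)$. Choose it so that $a_1+\cdots+a_{16}$ is the relation $g_1+g_2=0$. Regard the entries $a_{ij}$ as integers $0$ or $1$.

Consider the lattice of rank $n=20+16\cdot21$ generated by vectors $\nu_j$ ($0\leq j\leq20$) and $w_{ip}$ ($1\leq i\leq16$, $0\leq p\leq21$), subject to
\begin{equation}\label{relations}
\sum_j\nu_j=0,\qquad\sum_pw_{ip}=\sum_ja_{ij}\nu_j.
\end{equation}
Let $P$ be defined by $\ell_v(u)=\langle u,v\rangle+1\geq0$ for all these generators $v$. The inequalities for the $\nu_j$ define a simplex in the coordinates $\langle u,\nu_j\rangle$. Over it
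$$\sum_p\ell_{w_{ip}}=22+\sum_ja_{ij}(\ell_{\nu_j}-1)>0.$$
So $P$ is combinatorially a product of $17$ simplices. The normals at a vertex are obtained by omitting one generator from each of the $17$ groups, and they form a basis. Hence $X_P$ is a monotone toric manifold with monotone fiber $L_0$.

Suppose $b$ is supported on the normals, takes unit values in some ring of characteristic two, and has $Z=0$. By (\ref{relations}), the condition $Z=0$ means that $b_{w_{ip}}=t_i$ is independent of $p$ and that
\begin{equation}\label{critical}
(b_{\nu_j})_j=t_0\mathbf 1+\sum_{i\geq1}t_ia_i\quad\text{for some }t_0.
\end{equation}
Put $\bar B_g=\sum_{g_j=g}b_{\nu_j}$ for $g\in G_0\setminus 0$. Then $\sum\bar B_g\,g=0$. Let $\bar\Omega$ be the associated $4\times4$ matrix.

\smallskip
\noindent\textbf{Claim:} $\coker\Omega\cong\coker\bar\Omega$.
\smallskip

A homomorphism from $\coker\Omega$ to a module $V$ is an additive map $\chi:G\to V$ such that the family $(b_v\chi(v))_v$ is a $V$-valued relation among the normals. As above, this means that $t_i\chi(w_{ip})=\tau_i$ is independent of $p$ and that
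$$(b_{\nu_j}\chi(\nu_j))_j=\tau_0\mathbf 1+\sum_{i\geq1}\tau_ia_i\quad\text{for some }\tau_0.$$
Since $22$ is even, (\ref{relations}) then gives $\sum_ja_{ij}\chi(\nu_j)=0$. So $\chi(\nu_j)=\bar\chi(g_j)$ for a unique additive $\bar\chi:G_0\to V$. The displayed condition says that $(b_{\nu_j}\bar\chi(g_j))_j$ is a relation among the $g_j$, that is, $\bar\chi$ factors through $\coker\bar\Omega$. Conversely, such a $\bar\chi$ determines the $\tau_i$, and $\chi(w_{ip})=\tau_i/t_i$ completes it to a map $\chi$. This bijection is natural in $V$, which proves the claim.

We now bound $h$ for the monotone fiber of $X_P^k$. Let $b$ be a weight with $Z=0$. Divide by $T$ and reduce modulo positive powers of $T$. Only the normals survive, with coefficients in $\F^*$, and the matrix $\Omega$ becomes block diagonal. In each block $\bar\Omega\neq0$, because (\ref{sigma}) gives $\bar\Omega_{12}+\bar\Omega_{34}=b_{\nu_0}$. By the claim, each block has corank at most $2$. Reduction cannot increase the rank, so the original matrix has rank at least $k(n-2)$. Lemma \ref{quadratic} gives
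$$h\leq2^{k(n/2+1)}.$$

It remains to construct a family over $\Lambda_1$. Choose $\beta\in\cA^{21}$ with $\sum_{g_j=g}\beta_j=B^*_g$ for all $g\neq 0$. Then $\beta_0=1$ and $\beta\in\mathbb K\otimes\cA$. Choose a generic $\tau$ in the subspace
$$\Big\{\,\tau\in\F^{21}\ \Big|\ \sum_{g_j=g}\tau_j=0\text{ for all }g\,\Big\}\subset\mathbb K\otimes\F.$$
Then $\tau_0=0$, and $\tau_j\neq0$ for $j\neq0$ because each such $g_j$ is repeated in the list. The coordinates of $\tau$ along $a_1,\ldots,a_{16}$ are also non-zero, because the subspace contains $a_1+\cdots+a_{16}$. Put
$$(b_{\nu_j})_j=T(\beta+S^{-1}\tau),$$
and define $b_{w_{ip}}=t_i$ by (\ref{critical}). Each of these coefficients is $T$ times a unit of $\cA((S))$. We have $Z=0$ and $\bar B=TB^*$, so $\coker\Omega\cong E\otimes\Lambda_1$ by the claim. Applying Propositions \ref{model} and \ref{chern} to $X_P^k$ gives
$$N\geq2^{k(n/2+1)}+4k\geq h+4k.$$
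\end{proof}

\end{document}
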